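\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\hb}{\newline\hspace*{\fill}$\Box$}
\newcommand{\cO}{{\cal O}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Hom}{{\rm Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf Counting $p$-adic points of quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} Stringy $E$-functions of moduli spaces of semistable quiver representations are determined for all dimension types, for a class of stabilities containing the generic and the canonical ones. The same is done for moduli spaces of semistable vector bundles on a curve, in every rank and degree. The formulas come from a count of stable representations over $p$-adic fields, based on an identity for the logarithm in the Hall algebra.
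\end{abstract}

\section{Introduction}\label{introduction}

When stability and semistability differ, a moduli problem has two natural solutions: a smooth space of stable objects, which is not proper, and a space of semistable objects, which is usually singular. For quivers, Reineke \cite{R} counted the points of the first space over finite fields by means of an identity in the Hall algebra. For the second space, the two standard substitutes for Hodge numbers are intersection cohomology and Batyrev's stringy $E$-function \cite{Ba}. Intersection cohomology was determined by Meinhardt and Reineke \cite{MR} for quivers, and by Mozgovoy and Reineke \cite{MoR} for vector bundles on curves. The stringy $E$-function is defined through a resolution of singularities and its discrepancies. Kiem and Li \cite{KL} computed it in this way for bundles of rank two with trivial determinant. We know of no formula in higher rank.\\[1ex]
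In this paper, the stringy $E$-function is determined in general, without constructing a resolution. Let $M_d$ be a moduli space of semistable quiver representations for a generic stability, containing a stable point, or a moduli space of semistable bundles on a curve of genus at least two. With $q=uv$, the main result (Theorems \ref{main} and \ref{curves}) reads
$$E_{st}(M_d;u,v)=\sum_{\substack{d=nf\\ (n-1)\langle f,f\rangle\ {\rm even}}}q^{-\binom n2\langle f,f\rangle}\,\frac{q-1}{q^n-1}\;IE(M_f;u^n,v^n).$$
Here $\langle\ ,\ \rangle$ is the Euler form, and $IE$ is the $E$-polynomial of compactly supported intersection cohomology. It follows that $E_{st}(M_d)$ is a polynomial exactly when it equals $IE(M_d)$, and these cases can be listed (Corollary \ref{polynomial}). A second formula (Theorem \ref{stringy}) also covers the canonical stability of an arbitrary quiver.\\[1ex]
Behind this lies an analogue over local fields of the count in \cite{R}. Over a $p$-adic field, a point of the stable moduli space is a representation over a division algebra. We show that the points belonging to one division algebra have a volume given by a single coefficient of the logarithm of Reineke's generating series (Theorem \ref{volume}). The reason is that the logarithm in the Hall algebra, summed over the reductions of all semistable lattices in a stable representation, equals one (section \ref{key}).\\[1ex]
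The closest earlier work is that of Carocci, Orecchia and Wyss \cite{COW} and of Groechenig, Wyss and Ziegler \cite{GWZ}. They introduced $p$-adic integration on such singular moduli spaces, with the Brauer class as a weight. For symmetric Euler forms, \cite{GWZ} identifies the weighted integral with a BPS invariant, using an orbifold formula for Artin stacks. A general description of stringy invariants through Artin stacks is due to Satriano and Usatine \cite{SU}. Our proofs do not use these results. The logarithm in the Hall algebra was introduced by Joyce \cite{Jo}, and the alternating sum in section \ref{key} is modelled on the Euler-Poincar\'e functions of Kottwitz \cite{Ko}.

\section{Quiver moduli}\label{quivermoduli}

We use the notation of \cite{R}. Let $Q$ be a finite quiver with vertex set $I$; oriented cycles are allowed. Its Euler form is $\langle d,e\rangle=\sum_id_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j$. A stability is a linear function $\Theta:{\bf Z}I\rightarrow{\bf R}$, and the slope of $d\not=0$ is $\Theta(d)/\sum_id_i$. A representation is semistable (resp.~stable) if its non-zero proper subrepresentations have weakly (resp.~strictly) smaller slope. For finitely many dimension types, $\Theta$ can be replaced by an integral function without changing these notions.\\[1ex]
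We fix $d$, denote its slope by $\mu$, and write ${\bf N}I_\mu$ for the set of dimension types of slope $\mu$ together with $0$. The semistable representations of these types form an abelian category ${\rm mod}_\mu kQ$, closed under extensions. A quotient of slope $\mu$ of one of its objects again belongs to it. Semistability is not affected by finite extension or restriction of a finite ground field, by \cite[Lemma 4.2]{R}.\\[1ex]
The group $G_d=\prod_i{\rm GL}_{d_i}$ acts on $R_d=\bigoplus_{\alpha:i\rightarrow j}{\rm Mat}_{d_j\times d_i}$ through its quotient $PG_d$ by the scalars. Let $\pi:R_d^{ss}\rightarrow M_d$ be the quotient of the semistable locus \cite{Ki}; it exists over ${\bf Z}$ by \cite{Ses}. Over the stable locus $M_d^s$, the map $\pi$ is a principal $PG_d$-bundle. {\it We assume throughout that $M_d^s({\bf C})$ is not empty.} Then $\dim M_d=1-\langle d,d\rangle$.

\begin{definition} The stability is called balanced if $\langle d,f\rangle=\langle f,d\rangle$ for all $f\in{\bf N}I_\mu$. It is called generic if the Euler form is symmetric on ${\bf N}I_\mu$.
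\end{definition}

Generic stabilities are balanced. All stabilities outside countably many hyperplanes are generic, and so are all stabilities of a symmetric quiver. The canonical stability $\langle d,\_\rangle-\langle\_,d\rangle$ is balanced.\\[1ex]
At a stable point $x$ we have an exact sequence
\begin{equation}\label{tangent}0\rightarrow{\rm Lie}\,PG_d\rightarrow T_xR_d\rightarrow T_{\pi(x)}M_d\rightarrow 0.\end{equation}
On the stable locus, it identifies $\pi^*\omega_{M_d}$ with the equivariant line bundle $\lambda=\omega_{R_d}\otimes\det{\rm Lie}\,PG_d$.

\begin{lemma}\label{gorenstein} For a balanced stability, the complex variety $M_d$ is Gorenstein with canonical singularities, and the identification $\pi^*\omega_{M_d}\simeq\lambda$ extends to $R_d^{ss}$.
\end{lemma}

\proof The group $G_d$ acts on $\det R_d$ by the character
$$\kappa(g)=\prod_{\alpha:i\rightarrow j}(\det g_j)^{d_i}(\det g_i)^{-d_j}.$$
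The stabilizer of a polystable representation $\bigoplus_aS_a^{m_a}$ is $\prod_a{\rm GL}_{m_a}$. On the $a$-th factor, $\kappa$ is the power of the determinant with exponent $\langle\dimv S_a,d\rangle-\langle d,\dimv S_a\rangle=0$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $\lambda$ descends to a line bundle on $M_d$. The variety $M_d$ has rational singularities \cite{Bo}, and rational Gorenstein singularities are canonical. So it suffices to identify the descended bundle with $\omega_{M_d}$ in codimension one. The sequence (\ref{tangent}) does this near $\pi(x)$ whenever $\pi$ is smooth at $x$ and $x$ has only scalar endomorphisms. We find such an $x$ above a general point $\bigoplus_aS_a^{m_a}$ of any divisor contained in $M_d\setminus M_d^s$.\\[1ex]
By Luna's slice theorem (see \cite{AL}), $\pi$ is modelled near this point on the affine quotient of $R_m(Q')$, where $Q'$ is the Ext-quiver of the $S_a$, and stable points correspond to simple representations. Hence $Q'$ is strongly connected. The Luna stratum of our point has dimension $l$, the number of loops of $Q'$. Thus the subspace of $R_m(Q')$ on which all loops are traceless has a one-dimensional quotient.\\[1ex]
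Delete the loops at vertices with $m_a=1$. Each remaining oriented cycle $c$ without repeated vertices gives a non-zero invariant ${\rm tr}(c^2)$ on this subspace. The invariants of two different such cycles have linearly independent multidegrees, so they are algebraically independent. Therefore the remaining quiver is a single oriented cycle. It has a simple representation of type $m$, so all $m_a$ equal $1$. The quotient map is now given by the $l$ loops and the product of the arrows of the cycle. Any point at which exactly one arrow of the cycle vanishes has the required properties.\hb

\section{The logarithm in the Hall algebra}\label{logarithm}

Let $k={\bf F}_q$. For $0\not=X\in{\rm mod}_\mu kQ$ define
$$\epsilon(X)=\sum_{s\geq 1}\frac{(-1)^{s-1}}{s}\,|\{0=X_0\subsetneq X_1\subsetneq\ldots\subsetneq X_s=X\, :\, X_j\in{\rm mod}_\mu kQ\}|.$$
Then $\sum\epsilon(X)[X]$ is the logarithm of the element $\sum_{[X]\in{\rm mod}_\mu kQ}[X]$ of the completed Hall algebra. For $0\not=e\in{\bf N}I_\mu$ put
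$$a_e(q)=\frac{|R_e^{ss}(k)|}{|G_e(k)|},\qquad\ell_e(q)=\frac{1}{|G_e(k)|}\sum_{x\in R_e^{ss}(k)}\epsilon(x).$$
By \cite[Lemma 3.3]{R}, the map $[X]\mapsto t^{\dimv X}/|{\rm Aut}(X)|$ is a homomorphism to the ring with multiplication $t^et^f=q^{-\langle e,f\rangle}t^{e+f}$. Applying it to the logarithm gives
\begin{equation}\label{ell}\ell_e(q)=\sum_{e^1+\ldots+e^s=e}\frac{(-1)^{s-1}}{s}\,q^{-\sum_{i<j}\langle e^i,e^j\rangle}\prod_{j=1}^sa_{e^j}(q),\end{equation}
the sum running over tuples of non-zero elements of ${\bf N}I_\mu$. The $a_e$ are explicit rational functions of $q$ by \cite[Corollary 6.2]{HNS}, hence so are the $\ell_e$.\\[1ex]
We will also need the theorem of Meinhardt and Reineke \cite{MR}. Put $\Omega_f=IE(M_f)$ if $M_f^s\not=\emptyset$, and $\Omega_f=0$ otherwise. For a generic stability, their theorem says that the $\Omega_f$ are polynomials in $q=uv$ which satisfy, in commuting variables $z_i$,
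$$1+\sum_e(-q^{1/2})^{\langle e,e\rangle}a_e(q)z^e=\exp\Big(\sum_f\sum_{m\geq 1}\frac1m(-q^{m/2})^{\langle f,f\rangle}\frac{\Omega_f(q^m)}{q^m-1}z^{mf}\Big),$$
where $e$ and $f$ run over ${\bf N}I_\mu\setminus 0$. Taking logarithms and comparing with (\ref{ell}), we obtain
\begin{equation}\label{dt}\ell_e(q)=\sum_{e=mf}\frac{(-1)^{(m-1)\langle f,f\rangle}}{m}\,q^{-\binom m2\langle f,f\rangle}\,\frac{\Omega_f(q^m)}{q^m-1}.\end{equation}

\section{Arithmetics over local fields}\label{arithmetics}

From now on the stability is balanced. Let $K$ be a finite extension of ${\bf Q}_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field ${\bf F}_q$. We recall the following facts from \cite{Rei}. There are $\varphi(r)$ central division algebras $D$ of index $r$ over $K$, where $\varphi$ is Euler's function. Each has a unique maximal order $\cO_D$. Its radical is generated by an element $\Pi$, with $\Pi^r\cO_D=\varpi\cO_D$ and $\cO_D/\Pi\cO_D={\bf F}_{q^r}$. The dual of $\cO_D$ under the reduced trace form is $\Pi^{1-r}\cO_D$.\\[1ex]
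If $d=re$, define
$$R^D=\bigoplus_{\alpha:i\rightarrow j}{\rm Mat}_{e_j\times e_i}(D),\qquad G^D=\prod_i{\rm GL}_{e_i}(D).$$
A point of $R^D$ is a representation $V$ of $Q$ on the right $D$-spaces $D^{e_i}$. These are the $K$-points of the twists of $R_d$ and $G_d$ by the class of $D$ in $H^1(K,{\rm PGL}_r)$, via the diagonal embedding ${\rm PGL}_r\rightarrow PG_d$. Thus $\pi$ induces a map $R^{D,s}\rightarrow M_d^s(K)$ on the set $R^{D,s}$ of points which become stable over a splitting field.

\begin{lemma}\label{brauer} The set $M_d^s(K)$ is the disjoint union of the sets $R^{D,s}/G^D$, where $D$ runs over the central division algebras whose index divides $d$.
\end{lemma}

\proof The fibre of $\pi$ over a point of $M_d^s(K)$ is a $PG_d$-torsor. It acquires a rational point after twisting by exactly one class in $H^1(K,PG_d)$. The map $H^1(K,PG_d)\rightarrow{\rm Br}(K)$ is injective, since all inner forms of $G_d$ have trivial $H^1$. It factors through $H^1(K,{\rm PGL}_{d_i})$ whenever $d_i\not=0$, so its image consists exactly of the classes above. Finally, the twist of $PG_d$ has $G^D/K^*$ as its group of $K$-points, by Hilbert's Theorem 90.\hb\\[1ex]
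A lattice in a $K$-representation of slope $\mu$ is a collection $L=(L_i)$ of full $\cO$-lattices preserved by the arrows. We call $L$ semistable if $L/\varpi L$ is semistable. For $V\in R^D$, let ${\cal L}(V)$ be the set of semistable lattices which are $\cO_D$-submodules.\\[1ex]
For any $\cO_D$-lattice $L$ in $V$, the reduction $\overline{L}=L/L\Pi$ is a representation of type $e$ over ${\bf F}_{q^r}$, and $L/\varpi L$ is filtered by $r$ Galois conjugates of $\overline{L}$. Thus $L$ is semistable if and only if $\overline{L}$ is. The group $\Pi^{\bf Z}$ acts freely on ${\cal L}(V)$ and preserves $\epsilon(\overline{L})$.

\begin{lemma}\label{lattices}\ 
\begin{enumerate}
\item The image of a semistable lattice under a surjection onto a representation of slope $\mu$ is semistable. In particular, ${\cal L}(V)$ is closed under sums.
\item Let $L\in{\cal L}(V)$. An $\cO_D$-lattice $L'$ with $L\Pi\subset L'\subset L$ is semistable if and only if $L'/L\Pi$ belongs to ${\rm mod}_\mu{\bf F}_{q^r}Q$.
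\end{enumerate}
\end{lemma}

\proof The reduction of the image is a quotient of slope $\mu$ of the reduction of the given lattice. This proves the first part. If $L'$ is semistable, then $L'/L\Pi$ is the image of the map $\overline{L'}\rightarrow\overline{L}$ between semistable representations of slope $\mu$. For the converse, note that $\overline{L'}$ is an extension of $L'/L\Pi$ by a Galois conjugate of $L/L'$.\hb

\begin{definition} A point of $M_d^s(K)$ is called integral if it is the image of a point of $R_d^{ss}(\cO')$, where $\cO'$ is the ring of integers of some finite extension $K'$ of $K$. The set of integral points in $R^{D,s}/G^D$ is denoted by $M^D$.
\end{definition}

By semistable reduction \cite[Theorem A.8]{AHH}, the integral points are precisely those which extend to points of $M_d(\cO)$.

\begin{lemma}\label{finite} A representation $V\in R^{D,s}$ defines an integral point if and only if ${\cal L}(V)\not=\emptyset$. The set ${\cal L}(V)/\Pi^{\bf Z}$ is finite.
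\end{lemma}

\proof Let $K'$ split $D$. We choose the isomorphism $D\otimes K'\simeq{\rm Mat}_r(K')$ so that $\cO_D\otimes\cO'\subset{\rm Mat}_r(\cO')$. The stable representation corresponding to $V$ is $V'=V\otimes_DK'^r$, and $V\otimes_KK'\simeq V'^r$.\\[1ex]
If $L\in{\cal L}(V)$, then $L\otimes_{\cO_D}\cO'^r$ is a lattice in $V'$. It is an image of $(L\otimes_\cO\cO')^r$, hence semistable. Conversely, let $L'$ be a semistable lattice in $V'$. After restriction of scalars, $L'^r$ is a semistable $\cO$-lattice in a direct sum of copies of $V$. Its projection $L_0$ to one copy is semistable. So is $L_0\cO_D$, being an image of $L_0^{r^2}$.\\[1ex]
Let $U\subset R^D$ be the compact open set of points with entries in $\cO_D$ and semistable reduction, and put $H=\prod_i{\rm GL}_{e_i}(\cO_D)$. The elements of ${\cal L}(V)/K^*$ correspond to the $H$-orbits in $U\cap G^DV$. The orbit $G^DV\simeq G^D/K^*$ is a fibre of the twisted quotient map, so it is closed in the semistable locus. Hence $U\cap G^DV$ is compact. The $H$-orbits in it are open, so there are finitely many.\hb\\[1ex]
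We now define the measure by which integral points are counted. If a stable point $y$ is the image of $x\in R_d^{ss}(\cO')$, then (\ref{tangent}) and the standard $\cO'$-lattices in ${\rm Lie}\,PG_d$ and $R_d$ single out a top form at $y$ up to a unit. We give this form absolute value $1$.\\[1ex]
This does not depend on $x$. Indeed, suppose that $gx\in R_d^{ss}(\cO')$ as well. The two forms differ by $\kappa(g)^{\pm1}$. After multiplying $g$ by a scalar, $x$ and $gx$ correspond to nested semistable lattices $L'\subset L$. If $f$ is the vector of lengths of $L/L'$, the valuation of $\kappa(g)$ is $\pm(\langle f,d\rangle-\langle d,f\rangle)$. Lemma \ref{lattices}, applied over $K'$ to the lattices $L'+\varpi'^jL$, shows that $f\in{\bf N}I_\mu$. So the valuation is zero.\\[1ex]
The resulting measure on $M^D$ is denoted by $\vol$.

\section{The key identity}\label{key}

\begin{proposition}\label{identity} For every $V\in R^{D,s}$ defining an integral point, we have
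$$\sum_{L\in{\cal L}(V)/\Pi^{\bf Z}}\epsilon(\overline{L})=1.$$
\end{proposition}

\proof By a periodic chain we mean a non-empty, totally ordered, $\Pi^{\bf Z}$-stable set $\sigma$ of lattices. Let $s(\sigma)$ be its number of orbits. By Lemma \ref{lattices}, the periodic chains in ${\cal L}(V)$ through $L$ with $s$ orbits correspond to the filtrations of length $s$ counted in $\epsilon(\overline{L})$. Each such chain is met once for each of its $s$ orbits. So our sum equals $\chi({\cal L}(V))$, where
$$\chi({\cal L})=\sum_{\sigma\subset{\cal L}}(-1)^{s(\sigma)-1}.$$
We prove $\chi({\cal L})=1$ for every non-empty $\Pi^{\bf Z}$-stable set ${\cal L}$ of $\cO_D$-lattices which is closed under sums and has finitely many orbits. This is clear for one orbit, and we use induction on the number of orbits.\\[1ex]
Fix $L_0\in{\cal L}$. Each orbit has exactly one member contained in $L_0$ but not in $L_0\Pi$. Let $L$ be minimal among these members. Since there are at least two orbits, $L\not=L_0$. By minimality, every element of ${\cal L}$ properly contained in $L$ lies in $L_0\Pi$. The sum $L^*$ of all these elements is therefore the largest element of ${\cal L}$ properly contained in $L$. In particular, $L$ is not a sum of two smaller elements, so ${\cal L}$ remains closed under sums when the orbit of $L$ is removed.\\[1ex]
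We claim that $L^*\not=L\Pi$. Let $j$ be minimal with $L_0\Pi^j\subset L$. Then $j\geq1$, so $L_0\Pi^j\not=L$, and thus $L_0\Pi^j\subset L^*$. If $L^*=L\Pi$, we would get $L_0\Pi^{j-1}\subset L$, contrary to the choice of $j$.\\[1ex]
The periodic chains through $L$ correspond to the possibly empty chains strictly between $L\Pi$ and $L$. Inserting or deleting the largest element $L^*$ is a sign-reversing involution on them. Hence removing the orbit of $L$ does not change $\chi$.\hb

\begin{theorem}\label{volume} Let the stability be balanced, let $d=re$, and let $D$ be a central division algebra of index $r$ over $K$. Then
$$q^{\dim M_d}\,\vol(M^D)=\frac{q-1}{r}\,q^{-\binom r2\langle e,e\rangle}\,\ell_e(q^r).$$
\end{theorem}

\proof Give $D$ the Haar measure defined by the standard volume form of ${\rm Mat}_r(K')$. The lattice ${\rm Mat}_r(\cO')$ is self-dual under the trace form, while $\cO_D$ has index $q^{r(r-1)}$ in its dual. Hence $\cO_D$ has measure $q^{-\binom r2}$, and $\Pi\cO_D$ has measure $c=q^{-\binom r2-r}$. We use the induced measures on $R^D$ and $G^D$, and normalize the measure on the scalars by giving $\cO$ measure $1$. With $U$ and $H$ as in the proof of Lemma \ref{finite}, we get
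\begin{equation}\label{two}\int_U\epsilon(\overline{x})\,dx=c^{\dim R_e}\sum_{\overline{x}\in R_e^{ss}({\bf F}_{q^r})}\epsilon(\overline{x}),\qquad\vol(H/\cO^*)=\frac{c^{\dim G_e}\,|G_e({\bf F}_{q^r})|}{1-q^{-1}}.\end{equation}
The non-stable points of $U$ lie in a proper subvariety, so they have measure zero. The other points map onto $M^D$. As shown in the proof of Lemma \ref{finite}, $U$ is contained in $R_d^{ss}(\cO')$. By the definition of $\vol$, the measure $dx$ on $U$ therefore decomposes into $\vol$ on $M^D$ and the Haar measure of $G^D/K^*$ on the fibres.\\[1ex]
The fibre in $U$ over the point defined by $V$ consists of one orbit of $H/\cO^*$ for each element of ${\cal L}(V)/K^*$. Each $\Pi^{\bf Z}$-orbit of lattices splits into $r$ orbits of $K^*$. Proposition \ref{identity} now gives
$$\int_U\epsilon(\overline{x})\,dx=r\cdot\vol(H/\cO^*)\cdot\vol(M^D).$$
Since $\dim G_e-\dim R_e=\langle e,e\rangle$, comparison with (\ref{two}) yields
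$$\vol(M^D)=\frac{1-q^{-1}}{r}\,c^{-\langle e,e\rangle}\,\ell_e(q^r).$$
It remains to multiply by $q^{\dim M_d}=q^{1-r^2\langle e,e\rangle}$.\hb

\section{Stringy $E$-functions}\label{efunctions}

Let $X$ be a complex variety with Gorenstein canonical singularities. Choose a log resolution $Y\rightarrow X$ with exceptional divisors $Y_j$ and discrepancies $b_j$. Let $Y_J^\circ$ be the set of points lying on $Y_j$ exactly for $j\in J$. With $q=uv$, the stringy $E$-function \cite{Ba} is
$$E_{st}(X)=\sum_JE(Y_J^\circ;u,v)\prod_{j\in J}\frac{q-1}{q^{b_j+1}-1}.$$
We use two known results to pass from volumes to $E_{st}$.\\[1ex]
First, spread out $X$, $\omega_X$ and the resolution over a sufficiently large subring $A\subset{\bf C}$, finitely generated and smooth over ${\bf Z}$. Every homomorphism $A\rightarrow{\bf F}_q$ lifts to the Witt vectors $\cO=W({\bf F}_q)$. Local generators of $\omega_X$ define a measure on $X(\cO)$, for which proper subvarieties are negligible. The change of variables formula gives (see \cite{It})
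\begin{equation}\label{change}q^{\dim X}\vol(X(\cO))=\sum_J|Y_J^\circ({\bf F}_q)|\prod_{j\in J}\frac{q-1}{q^{b_j+1}-1}.\end{equation}
Second, by a theorem of Katz \cite{Ka}, two integral linear combinations of separated $A$-schemes of finite type have the same $E$-polynomial if they have the same number of points for all homomorphisms $A\rightarrow{\bf F}_q$.

\begin{theorem}\label{stringy} For a balanced stability with $M_d^s\not=\emptyset$, we have
$$E_{st}(M_d)=(q-1)\sum_{d=re}\frac{\varphi(r)}{r}\,q^{-\binom r2\langle e,e\rangle}\,\ell_e(q^r),$$
where $q=uv$ and the $\ell_e$ are given by (\ref{ell}).
\end{theorem}

\proof Choose $A$ so that the isomorphism of Lemma \ref{gorenstein} is defined over it. Then the measure in (\ref{change}) agrees on integral stable points with the one of section \ref{arithmetics}. By Lemma \ref{brauer} and Theorem \ref{volume}, the right hand side of (\ref{change}) equals the right hand side of the asserted formula, for every $A\rightarrow{\bf F}_q$. Now clear denominators and apply Katz's theorem.\hb

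\begin{theorem}\label{main} For a generic stability with $M_d^s\not=\emptyset$, we have
$$E_{st}(M_d)=\sum_{\substack{d=nf\\ (n-1)\langle f,f\rangle\ {\rm even}}}q^{-\binom n2\langle f,f\rangle}\,\frac{q-1}{q^n-1}\;IE(M_f;u^n,v^n).$$
\end{theorem}

\proof Insert (\ref{dt}) into Theorem \ref{stringy}, and collect the terms with $rm=n$, so that $d=nf$. Since $m^2\binom r2+r\binom m2=\binom n2$, they add up to
$$q^{-\binom n2\langle f,f\rangle}\,\frac{q-1}{q^n-1}\,\Omega_f(q^n)\cdot\frac1n\sum_{rm=n}\varphi(r)(-1)^{(m-1)\langle f,f\rangle}.$$
There are $\varphi(r)$ residues $j$ modulo $n$ with $\gcd(j,n)=m$. Thus the last factor is the average of $(-1)^{(\gcd(j,n)-1)\langle f,f\rangle}$ over all $j$. This average is $0$ if $n$ is even and $\langle f,f\rangle$ is odd, and it is $1$ otherwise.\\[1ex]
It remains to see that $M_f^s\not=\emptyset$. By \cite[Theorem 3.3]{Sch}, all representations of type $f$ have a subrepresentation of type $f'$ if and only if ${\rm Ext}^1$ vanishes between general representations of types $f'$ and $f-f'$. This vanishing is inherited by $nf'$ and $n(f-f')$. So a type $f'$ which prevents stability in type $f$ would give one which prevents it in type $d$.\hb

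\begin{corollary}\label{polynomial} Under the assumptions of Theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item $E_{st}(M_d)$ is a polynomial,
\item $E_{st}(M_d)=IE(M_d)$,
\item $d$ is indivisible, or $d=2f$ with $f$ indivisible and $\langle f,f\rangle$ odd.
\end{enumerate}
In all other cases, $M_d$ has no crepant resolution.
\end{corollary}

\proof Every odd divisor $n$ of $d$ occurs in the sum, and $n=2$ occurs if $4$ divides $d$. So the third condition says exactly that only $n=1$ occurs. It thus implies the second, which implies the first.\\[1ex]
Suppose that the largest $n$ occurring exceeds $1$, and let $\zeta$ be a primitive $n$-th root of unity. No other term has a pole along $uv=\zeta$. The $n$-th term has one provided that $IE(M_f;z,z^{-1})\not=0$. Now $M_f$ is projective over an affine variety which is contracted to a point by rescaling the arrows. Its compactly supported intersection cohomology is therefore pure. So all contributions to the coefficient of $z^j$ in $IE(M_f;z,z^{-1})$ have the sign $(-1)^j$, and there is no cancellation.\\[1ex]
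Finally, a crepant resolution $Y$ would give $E_{st}(M_d)=E(Y)$.\hb

\section{Vector bundles on curves}\label{bundles}

Let $C$ be a smooth projective complex curve of genus $g\geq2$. A type is now a pair $d=({\rm rk}\,d,\deg d)$, and $M_d$ is the moduli space of semistable bundles of type $d$. Stable bundles of every type exist. On types of equal slope the Euler form is symmetric, namely $\langle e,f\rangle=(1-g)\,{\rm rk}\,e\cdot{\rm rk}\,f$.

\begin{theorem}\label{curves} Theorem \ref{main} and Corollary \ref{polynomial} hold for the moduli spaces of semistable bundles on $C$, in every rank and degree.
\end{theorem}

\proof After tensoring with a line bundle, we may assume that the slope $\mu$ exceeds $2g-1$. Then semistable bundles of slope $\mu$ are globally generated and have no $H^1$. Put $h(e)=\deg e+(1-g)\,{\rm rk}\,e$ and $G_e={\rm GL}_{h(e)}$. Let $R_e^{ss}$ be the smooth open part of the Quot scheme consisting of the semistable quotients of $\cO_C^{h(e)}$ of type $e$ which induce an isomorphism on $H^0$. Then $M_d$ is the quotient of $R_d^{ss}$ by $G_d$.\\[1ex]
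The fibre of $\lambda$ at a bundle $X$ is $\det R\Hom(X,X)$. Stabilizers of polystable bundles act trivially on it, by the symmetry of the Euler form. Luna slices are again given by Ext-quivers. So Lemma \ref{gorenstein} holds with the same proof. Formula (\ref{ell}) holds over finite fields because coherent sheaves on a curve form a hereditary category. We spread out all these data, together with a point of $C$, over a ring $A$ as in section \ref{efunctions}, and pass to $\cO=W({\bf F}_q)$. Three steps in the proof of Theorem \ref{volume} have to be adapted.\\[1ex]
{\it Twisted forms.} A point of $M_d^s(K)$ determines a ${\rm PGL}_{h(d)}$-torsor, and thus a division algebra $D$ whose index $r$ divides $h(d)$. Twisting gives a bundle $V$ of type $rd$ on $C_K$ with a right action of $D$. Its fibre at the marked point is a $D$-space, so $r$ divides ${\rm rk}\,d$. Hence $d=re$, as in Lemma \ref{brauer}.\\[1ex]
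{\it Lattices.} A lattice is a coherent $\cO$-flat extension of $V$ to $C_\cO$. Lemma \ref{lattices} and the first statement of Lemma \ref{finite} hold with the same proofs. For $L\in{\cal L}(V)$, the reduction $\overline{L}$ is a vector bundle on $C_{{\bf F}_{q^r}}$. By Nakayama's lemma, $L$ is then locally free over $\cO_C\otimes\cO_D$. Moreover, $H^0(L)$ is a free $\cO_D$-module of rank $h=h(e)$. Let ${\cal R}$ be the $\cO$-scheme of exact sequences
$$0\rightarrow N\rightarrow(\cO_C\otimes\cO_D)^h\rightarrow L\rightarrow0$$
in which $L$ is locally projective over $\cO_C\otimes\cO_D$ and fibrewise semistable of type $r^2e$, and which induce an isomorphism on $H^0$. Its generic fibre is the twist of $R_d^{ss}$ by $D$. With $U={\cal R}(\cO)$ and $H={\rm GL}_h(\cO_D)$, the finiteness in Lemma \ref{finite} follows as before, and so does Proposition \ref{identity}.\\[1ex]
{\it Measure.} Put $\delta=\dim R_e^{ss}$. To obtain (\ref{two}), we must show that the points of $U$ with a given reduction in $R_e^{ss}({\bf F}_{q^r})$ have measure $c^\delta$, for the measure induced by the inclusion $U\subset R_d^{ss}(\cO')$.\\[1ex]
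Let $W$ be a finite $\cO_D$-bimodule on which $\cO$ acts centrally. Its composition factors are Galois twists of ${\bf F}_{q^r}$, so $L\otimes_{\cO_D}W$ is filtered by conjugates $\overline{L}^\sigma$. The group ${\rm Ext}^1(\overline{N},\overline{L}^\sigma)$ is a quotient of $H^1(\overline{L}^\sigma)^h=0$. By Riemann-Roch, $\Hom(\overline{N},\overline{L}^\sigma)$ therefore has dimension $\delta$ over ${\bf F}_{q^r}$. We conclude that
\begin{equation}\label{bimodule}{\rm Ext}^1(N,L\otimes_{\cO_D}W)=0,\qquad|\Hom(N,L\otimes_{\cO_D}W)|=|W|^\delta.\end{equation}
The same vanishing shows that ${\cal R}$ is smooth over $\cO$, of relative dimension $r^2\delta$. It also shows that a quotient over $\cO_D/\Pi^j$ has exactly $q^{r\delta}$ lifts to $\cO_D/\Pi^{j+1}$. For the measure given by the integral top forms of ${\cal R}$, our set thus has measure $q^{r(r-1)\delta}q^{-r^2\delta}=q^{-r\delta}$.\\[1ex]
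We compare this with the measure induced from $R_d^{ss}(\cO')$. The tangent lattice of ${\cal R}$ is $\Hom(N,L)$. That of $R_d^{ss}$ at the corresponding $\cO'$-point is $\Hom(N,L\otimes_{\cO_D}{\rm Mat}_r(\cO'))$. By (\ref{bimodule}), the extension of the first lattice to $\cO'$ has index $|W|^\delta$ in the second, where $W={\rm Mat}_r(\cO')/(\cO_D\otimes\cO')$. Since $|W|=q^{\binom r2[K':K]}$, the two measures differ by the factor $q^{-\binom r2\delta}$. This gives $c^\delta$, and Theorem \ref{volume} follows. Here $\ell_e(q^r)$ stands for the count on the curve $C_{{\bf F}_{q^r}}$.\\[1ex]
To apply Katz's theorem, note that for a quasi-projective $Z$ the number $|Z({\bf F}_{q^r})|$ is a universal integral polynomial in the numbers $|{\rm Sym}^jZ({\bf F}_q)|$, by Newton's identities. The same polynomial in the $E({\rm Sym}^jZ)$ equals $E(Z;u^r,v^r)$, by \cite{Ch}. Hence Theorem \ref{stringy} holds with $\ell_e(u^r,v^r)$ in place of $\ell_e(q^r)$, where $\ell_e(u,v)$ is defined by (\ref{ell}) from $a_e=E(R_e^{ss})/E(G_e)$. The main theorem of \cite{MoR} is formula (\ref{dt}) for these functions, with $IE(M_f;u^m,v^m)$ in place of $\Omega_f(q^m)$. The calculation proving Theorem \ref{main} now applies unchanged. So does the proof of Corollary \ref{polynomial}, since $M_f$ is projective.\hb

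\section{Examples and comments}\label{examples}

For the quiver with one vertex and $m\geq2$ loops, $M_d$ is the spectrum of the ring of invariants of $m$-tuples of $d\times d$-matrices under simultaneous conjugation. Here $a_e(q)=q^{me^2}/|{\rm GL}_e({\bf F}_q)|$, so Theorem \ref{stringy} is a closed formula.\\[1ex]
\example We have
$$E_{st}(M_2)=q^{3m-1}\frac{q^m-1}{q^2-1},\qquad E_{st}(M_3)=q^{6m-3}\,\frac{q^{3m}-q^m(q^2+q+1)+q^3+1}{(q^2-1)(q^3-1)}.$$
In particular, pairs of $3\times3$-matrices give $q^9(q^4-1)/(q^3-1)$, with stringy Euler number $4/3$.\\[2ex]
Two cases can be checked independently. For $m=d=2$, the moduli space is ${\bf A}^5$. Theorem \ref{volume} assigns the volume $\frac{2q+1}{2(q+1)}$ to the points coming from $K$-representations and $\frac{1}{2(q+1)}$ to the quaternionic ones. These add up to $1$, as they must.\\[1ex]
For $m=3$ and $d=2$, the moduli space is the product of ${\bf A}^3$ with the hypersurface $t^2=\det S$, where $S$ is a symmetric $3\times3$-matrix. For odd $p$, its volume is the integral of $|\det S|^{-1/2}$ over the integral $S$ whose determinant has even valuation. Igusa's formula \cite{Ig}
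$$\int|\det S|^s\,dS=\frac{(1-q^{-1})(1-q^{-3})}{(1-q^{-1-s})(1-q^{-3-2s})}$$
evaluates this as $(1-q^{-3})/(1-q^{-2})$, which is indeed $q^{-9}E_{st}(M_2)$.\\[2ex]
For bundles of rank two and even degree, Theorem \ref{curves} gives $E_{st}=IE$ if $g$ is even. If $g$ is odd, it gives
$$E_{st}-IE=\frac{(uv)^{g-1}(1-u^2)^g(1-v^2)^g}{1+uv};$$
compare the fixed determinant calculation of \cite{KL}. In degree zero and rank at least three, $E_{st}$ is never a polynomial.\\[2ex]
In the situation of Theorem \ref{main}, letting $q$ tend to $1$ expresses the stringy Euler number as
$$\sum_{\substack{d=nf\\ (n-1)\langle f,f\rangle\ {\rm even}}}\frac{\Omega_f(1)}{n},$$
a multiple cover formula in the numerical Donaldson-Thomas invariants $\Omega_f(1)$.\\[2ex]
The method has two limits. It needs the stability to be balanced, since otherwise different lattices can define different measures. And since it passes through point counts, it determines $E_{st}$ but not the finer stringy class in the Grothendieck ring of varieties.

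\end{document}
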